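\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnt}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exms}[thm]{Examples}

\newcommand\dfn[1]{{\bfseries\itshape #1\/}}
\newcommand\ct[1]{\mathcal{#1}}
\newcommand\op{^{\mathrm{op}}}
\newcommand\id{\mathrm{id}}
\newcommand\Pos{\mathsf{Pos}}
\newcommand\Set{\mathsf{Set}}
\newcommand\Sub{\mathrm{Sub}}
\newcommand\PER{\mathrm{PER}}
\newcommand\x{_{\mathrm{x}}}
\newcommand\cx{_{\mathrm{cx}}}
\newcommand\ex{_{\mathrm{ex}}}
\newcommand\qb[1]{\ct{Q}_{#1}}
\newcommand\pow{\mathfrak{P}}
\newcommand\ple[1]{\langle #1\rangle}
\newcommand\ev{\mathrm{ev}}
\newcommand\ul[1]{\underline{#1}}
\newcommand\entail[2]{\noindent\mbox{(#1)$\Rightarrow$(#2)}}

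\title{Quasitoposes from arbitrary elementary doctrines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the elementary doctrines whose elementary quotient completion
is a quasitopos: the equational part of the doctrine must be a variational
tripos, and the variations of the base must form a first-order doctrine. This
removes from the characterisation of M.E.~Maietti, F.~Pasquali and G.~Rosolini
the requirement that the completed doctrine be that of strong subobjects, as
well as the conditions on coproducts and relative exponentials. The result
extends to projective covers which are not closed under products. We also
construct a category with finite products, weak equalisers, weak dependent
products and a generic proof whose exact completion is not locally cartesian
closed. So the original statement of A.~Carboni and Rosolini on local cartesian
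closure, in whose proof J.~Emmenegger found a gap, is false, and M.~Menni's
characterisation of the exact completions that are toposes does not extend
verbatim to weak limits.
\end{abstract}

\section{Introduction}

The elementary quotient completion of Maietti and Rosolini
\cite{MR-eqc,MR-found} adds quotients to an elementary doctrine in the sense of
Lawvere \cite{Lawvere}. From a doctrine $P$ on a category $\ct B$ it produces a
doctrine $\widehat P$ on a category $\qb P$ of equivalence relations. The exact
completion \cite{CV} of a category with finite products and weak equalisers is
an instance, and so are non-exact categories such as that of assemblies.

For a category with finite limits, Menni \cite{Menni} proved that the exact
completion is a topos precisely when the category has weak dependent products
and a generic proof. His proof builds on the study of local cartesian closure
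by Carboni and Rosolini \cite{CR}. Their result was stated for weak finite
limits, but Emmenegger \cite{E-lcc} found that the proof does not work in that
generality, and gave a characterisation by other conditions; see also
\cite{E-full}. Local cartesian closure of $\qb P$ is treated in \cite{MPR-lcc}.

The closest result to ours is Theorem~8.1 of Maietti, Pasquali and Rosolini
\cite{MPR}. Taking for $\ct B$ the category of all $\widehat P$-projectives,
it states that $\qb P$ is a quasitopos \emph{and $\widehat P$ is its doctrine
of strong subobjects} if and only if
\begin{enumerate}[(i)]
\item $P$ is first-order and distributive, on a distributive category;
\item $P$ has a generic predicate;
\item $P$ is variational;
\item for each $B$ in $\ct B$, the embedding of $\ct B/B$ in $\qb P/B$ produces
enough relative weak exponentials.
\end{enumerate}
That theorem does not decide whether the category $\qb P$ is a quasitopos when
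$\widehat P$ is some other doctrine on it. Moreover, condition (iv) quantifies
over the objects of the completion, and one would like to replace it with weak
dependent products in $\ct B$, as in Menni's theorem.

We settle both points. The main result, Theorem~\ref{main} in \S6, holds for
every elementary doctrine $P$. Write $P^=$ for the subdoctrine of the
predicates $\rho(f(x),g(x))$ with $\rho$ an equivalence relation, and
$\ct B\x$ for the base with provably equal arrows identified. Then
\begin{quote}
\emph{$\qb P$ is a quasitopos if and only if $P^=$ is a variational tripos and
the doctrine of variations of $\ct B\x$ is first-order.}
\end{quote}
Neither exponentials nor coproducts occur in the conditions, and none of the
conditions can be omitted. The proof rests on three results:
\begin{itemize}
\item in a doctrine with quotients on a locally cartesian closed category, the
equations are forced to be the regular subobjects, Theorem~\ref{rigid} in \S3;
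\item a quasitopos is the same as a Heyting category with powerobjects for
regular subobjects, Proposition~\ref{heyt} in \S4;
\item a characterisation relative to any projective cover, closed under
products or not, Theorem~\ref{cover} in \S5.
\end{itemize}
As an application, in \S6 we determine when the partial equivalence relations
of a tripos form a quasitopos, which corrects one implication in
\cite[Theorem~8.13]{MPR}.

The second point is addressed in \S7. Weak dependent products do suffice when
the base has finite limits. In general they do not: Theorem~\ref{counter}
exhibits a doctrine satisfying (i)--(iii), on a category with weak dependent
products and a generic proof, such that neither its completion nor the exact
completion of its base is locally cartesian closed. This disproves the original
statement of \cite{CR}; we know of no earlier counterexample.

The notions we need are recalled in \S2. We use the axiom of choice freely.

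\section{The elementary quotient completion}

Our terminology is that of \cite{MPR}. A \dfn{primary doctrine} is a functor
$P\colon\ct B\op\to\Pos$, on a category with finite products, whose fibres have
finite meets preserved by reindexing. We write $f^*$ for reindexing along $f$,
call the elements of the fibres \dfn{predicates}, and use the usual logical
shorthand. The doctrine is \dfn{elementary} (an e.d.) if it has equality
relations $\delta_B\in P(B\times B)$, also written $x=x'$, which are reflexive,
substitutive for all predicates, and given componentwise on products. It is
\dfn{disjunctive}, \dfn{implicational}, \dfn{existential} or \dfn{universal} if
it has the corresponding operations of intuitionistic logic, commuting with
reindexing. An e.d.\ with all of these is \dfn{first-order} (f.o.).

A \dfn{weak powerobject} of $B$ is an object $W$ with a relation
${\ni}\in P(W\times B)$ such that every predicate on a product $A\times B$ is
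$(r\times\id)^*{\ni}$ for some $r\colon A\to W$. For $B=1$ this is a
\dfn{generic predicate}. A \dfn{tripos} is an f.o.\ doctrine with weak
powerobjects, see \cite{Pitts}.

An e.d.\ has \dfn{comprehensive diagonals} if $\top\vdash f(x)=g(x)$ implies
$f=g$. A \dfn{weak comprehending arrow} of $\alpha\in P(B)$ is an arrow
$c\colon A\to B$ such that the arrows $f$ with $f^*\alpha=\top$ are exactly
those which factor through $c$. It is \dfn{full} if $c^*\beta=\top$ implies
$\alpha\le\beta$, and we omit ``weak'' if $c$ is monic. An e.d.\ is
\dfn{variational} if it has comprehensive diagonals and every predicate has a
full weak comprehending arrow. Its base then has weak finite limits.

For a category $\ct B$ with weak pullbacks, the poset $\Psi_{\ct B}(B)$ of
\dfn{variations} of $B$ is the poset reflection of $\ct B/B$, and reindexing is
by weak pullback. We say that $\Psi_{\ct B}$ is \dfn{Heyting} if its fibres
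have finite joins and all its reindexing maps have right adjoints. When $\ct B$
has finite products, this means exactly that $\Psi_{\ct B}$ is f.o.

Let $Q$ be an e.d.\ on $\ct C$. The \dfn{kernel} of $f\colon X\to Y$ is the
$Q$-equivalence relation $\ker f=(f\times f)^*\delta_Y$, and $f$ is
\dfn{$Q$-monic} if $\ker f=\delta_X$. A \dfn{quotient} of a $Q$-equivalence
relation $\rho$ on $X$ is an arrow $q$ out of $X$ universal among those with
$\rho\le\ker q$; it is always epic. A \dfn{descent datum} for $\rho$ is a
predicate $\alpha$ with $\alpha(x)\wedge\rho(x,x')\vdash\alpha(x')$. We say
that $Q$ is an \dfn{e.d.\ with quotients} if it has comprehensive diagonals and
every $Q$-equivalence relation $\rho$ has a quotient $q$ such that
$\ker q=\rho$ and $q^*$ is an order isomorphism onto the descent data for
$\rho$. In that case $Q$-monic arrows are monic. A \dfn{projective cover} of
$Q$ is a full subcategory $\ct B$ of $\ct C$ whose objects are projective with
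respect to quotients, and such that every object of $\ct C$ is the codomain of
a quotient with domain in $\ct B$.

Now let $P$ be any e.d.\ on $\ct B$. The objects of $\qb P$ are the pairs
$(B,\rho)$ with $\rho$ a $P$-equivalence relation on $B$. An arrow
$(B,\rho)\to(C,\sigma)$ is represented by an arrow $f\colon B\to C$ with
$\rho\le(f\times f)^*\sigma$, and $f,g$ represent the same arrow when
$\top\vdash\sigma(f(x),g(x))$. The \dfn{elementary quotient completion}
(e.q.c.) is the doctrine $\widehat P$ on $\qb P$ whose fibre over $(B,\rho)$
consists of the descent data for $\rho$. It is an e.d.\ with quotients, and the
objects $(B,\delta_B)$ form a projective cover closed under finite products,
see \cite{MR-eqc,MR-found} and \cite[\S3]{MPR}. That cover is the category
$\ct B\x$ obtained from $\ct B$ by identifying provably equal arrows. The
restriction $P\x$ of $\widehat P$ to it has the same fibres as $P$. If $P$ has
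comprehensive diagonals, then $\ct B\x=\ct B$ and $P\x=P$.

Finally, a category is \dfn{locally cartesian closed} (LCC) if it has finite
limits and each pullback functor $f^*$ has a right adjoint $\Pi_f$. A
\dfn{quasitopos} is a finitely cocomplete LCC category with a classifier
$\Omega$ of strong monos. A \dfn{Heyting category} is a regular category in
which subobjects have finite joins and inverse images have right adjoints. We
use these standard facts, see \cite[\S A2.6]{Elephant} and \cite{Wyler}: a
quasitopos is a Heyting category, its strong monos are its regular monos, and
its strong subobjects form a tripos with powerobjects $\Omega^X$.

\section{Equations}

An \dfn{equation} in an e.d.\ $Q$ is a predicate of the form
$\ple{u,v}^*\delta_Y$. Equations are closed under reindexing and finite meets.
In this section we show that, in the presence of quotients, an LCC base leaves
no freedom in the way equations entail one another.

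\begin{lem}\label{regmono}
In an e.d.\ $Q$ with quotients, every regular mono is $Q$-monic.
\end{lem}

\begin{proof}
Let $m$ be an equaliser of $f$ and $g$, and write $m=m'q$ with $q$ a quotient
of $\ker m$. As $q$ is epic, $fm'=gm'$, so $m'=mr$ for some $r$. Then $m=mrq$,
whence $rq=\id$. Therefore $\ker m\le\ker q\le\ker(rq)=\delta$.
\end{proof}

\begin{thm}\label{rigid}
Let $Q$ be an e.d.\ with quotients on an LCC category $\ct C$. Let
$u,v\colon A\to Y$ and $x,y\colon A\to X$ be arrows, and let $e$ be an
equaliser of $u$ and $v$. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $a\colon A\mid u(a)=v(a)\vdash x(a)=y(a)$ holds in $Q$.
\item $xe=ye$.
\end{enumerate}
Hence taking equalisers is an isomorphism from the doctrine of equations of $Q$
to the doctrine of regular subobjects of $\ct C$.
\end{thm}

\begin{proof}
\entail{i}{ii} Reindex along $e$ and use comprehensive diagonals.

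\entail{ii}{i} Let $\Delta\colon Y\to Y\times Y$ be the diagonal, and let
$p\colon Y\times Y\times X\to Y\times Y$ be the projection. Consider the unit
\[k\colon Y\times Y\times X\longrightarrow T\]
of $\Delta^*\dashv\Pi_\Delta$ at $p$, where $T$ is the domain of
$\Pi_\Delta\Delta^*p$. Since $\Delta$ is monic, the counit is invertible, and
so is $\Delta^*k$ by a triangle identity. Thus
$m=k(\Delta\times\id)\colon Y\times X\to T$ is a pullback of $\Delta$. So $m$
is a regular mono, and it is $Q$-monic by Lemma~\ref{regmono}.

The arrows $k\ple{u,v,x}$ and $k\ple{u,v,y}$ lie over $\ple{u,v}$. Their
transposes under the adjunction are $\ple{ue,xe}$ and $\ple{ue,ye}$, which
coincide by (ii). So $k\ple{u,v,x}=k\ple{u,v,y}$. Now argue in $Q$, omitting
the variable $a$. From the assumption $u=v$, substitution gives
\[m(u,x)=k(u,u,x)=k(u,v,x)=k(u,v,y)=k(u,u,y)=m(u,y).\]
As $m$ is $Q$-monic, $x=y$ follows.

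For the last statement, the equivalence shows that taking equalisers is well
defined, and preserves and reflects the order. It is surjective by definition,
and commutes with reindexing.
\end{proof}

\section{Regular powerobjects}

A \dfn{regular powerobject} of $X$, in a category with finite limits, is an
object $\pow X$ which represents the functor sending $Z$ to the set of regular
subobjects of $Z\times X$. We call the arrow $Z\to\pow X$ corresponding to a
regular subobject its \dfn{name}. Powerobjects for strong subobjects are the
main ingredient of Frey's q-toposes \cite{Frey}, which are not required to be
LCC or to have coproducts. The next result shows that what is missing is
first-order logic for \emph{all} subobjects. The proof adapts the familiar
constructions from powerobjects in a topos, see \cite{LS}; for coequalisers
compare \cite[Proposition~7.7]{MPR}.

\begin{prp}\label{heyt}
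For a category $\ct C$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\ct C$ is a quasitopos.
\item $\ct C$ is a Heyting category with regular powerobjects.
\end{enumerate}
\end{prp}

\begin{proof}
\entail{i}{ii} was recalled in \S2.

\entail{ii}{i} We use the first-order logic of subobjects of $\ct C$. Regular
subobjects are closed under pullback and finite meets, and include diagonals.

\emph{Step 1: if $R,S$ are subobjects of $Z\times X$ and $S$ is regular, then
$\forall x\,(R\Rightarrow S)$ is regular.} If $R$ is regular too, this is the
equaliser of the names of $R\wedge S$ and $R$. In general, represent $R$ by
$\ple{r_1,r_2}\colon R\to Z\times X$. The formula is equivalent to
\[\forall t\colon R\,\bigl(r_1(t)=z\Rightarrow S(r_1(t),r_2(t))\bigr),\]
which is of the first kind.

\emph{Step 2: regular monos compose.} If $m\colon V\to X$ is a regular mono and
$U$ is a regular subobject of $V$, then $U$ is defined in $X$ by
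$V(x)\wedge\forall v\,(m(v)=x\Rightarrow U(v))$. This is regular by Step 1.

\emph{Step 3: the classifier.} Put $\Omega=\pow1$. The domain of the universal
regular subobject of $\Omega$ is terminal, since an arrow into it is a name of
a top subobject. So $\Omega$ classifies regular monos. For any subobject $U$ of
$X$ put
\[\overline U=\forall p\colon\Omega\,\bigl((U\Rightarrow p)\Rightarrow p\bigr).\]
This is regular, contains $U$, and commutes with pullback. It is contained in
every regular $V\ge U$, as one sees by substituting the name of $V$ for $p$.
The inclusion $U\to\overline U$ is epic: an equaliser in $\overline U$ which
contains $U$ is regular in $X$ by Step 2, so it is the whole of $\overline U$.
If $U$ is strong, that inclusion is therefore invertible. Since regular monos
are always strong, $\Omega$ classifies strong monos.

\emph{Step 4: dependent products.} Given $g\colon Y\to X$ and
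$f\colon X\to I$, let $\Pi$ be the subobject of $I\times\pow Y$ defined, in the
variables $i$ and $s$, by
\[\forall y\,\bigl(s\ni y\Rightarrow fg(y)=i\bigr)\ \wedge\
\forall x\,\bigl(f(x)=i\Rightarrow\exists!y\,(s\ni y\wedge g(y)=x)\bigr).\]
For $Z$ over $I$, the arrows $Z\to\Pi$ over $I$ correspond to the regular
subobjects $S$ of $Z\times Y$ such that $S\le Z\times_IY$ and
$S\to Z\times_IX$ is invertible. Each such $S$ is the image of a unique section
of $Z\times_IY\to Z\times_IX$. Conversely, any section is a split mono, and
$Z\times_IY\to Z\times Y$ is a regular mono, so the image of the section is
regular in $Z\times Y$ by Step 2. Thus the arrows $Z\to\Pi$ over $I$ correspond
naturally to the arrows $Z\times_IX\to Y$ over $X$, and $\Pi$ is $\Pi_fg$.

\emph{Step 5: finite coproducts.} A Heyting category has an initial object $0$,
and the union of two subobjects is their pushout over their intersection, see
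\cite[\S A1.4]{Elephant}. Let $\{-\}\colon A\to\pow A$ be the name of the
diagonal, which is monic, and let $\emptyset\colon1\to\pow A$ be the name of
$\overline0$. Embed $A$ and $B$ in $\pow A\times\pow B$ by
$a\mapsto(\{a\},\emptyset)$ and $b\mapsto(\emptyset,\{b\})$. Let $D$ be the
intersection of the two, with projection $a\colon D\to A$. Then
$\{a\}=\emptyset$, so $a$ factors through $\overline0$. By stability under
pullback, the least regular subobject of $D$ is $D$ itself. So any two parallel
arrows out of $D$ are equal, and the pushout $A\vee B$ is a coproduct.

\emph{Step 6: coequalisers.} Given $f,g\colon A\to B$, define $R(b,b')$ by
\[\forall s\colon\pow B\,\Bigl(\forall a\,\bigl(s\ni f(a)\Leftrightarrow
s\ni g(a)\bigr)\Rightarrow\bigl(s\ni b\Leftrightarrow s\ni b'\bigr)\Bigr).\]
This is an equivalence relation, it is regular by Step 1, and $R(f(a),g(a))$
holds. If $hf=hg$, taking $s=\{b''\mid h(b'')=h(b)\}$ shows that $R$ is
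contained in the kernel pair of $h$. Now $R$ is the kernel pair of its name
$B\to\pow B$. So the regular epi in the image factorisation of that name is a
coequaliser of $R$, and hence of $f$ and $g$.
\end{proof}

\section{Projective covers}

Throughout this section $Q$ is an e.d.\ with quotients on $\ct C$, and $\ct B$
is a projective cover of $Q$. We do not assume that $\ct B$ is closed under
products. So the results apply also to the exact completion of any category
with weak finite limits, and to the strong subobjects of any quasitopos with
enough regular projectives. For quotient completions without products in the
base, see \cite{Cioffo,DP}.

A \dfn{point} of $X$ is an arrow into $X$ with domain in $\ct B$. A \dfn{cover}
is an arrow through which every point of its codomain factors. Quotients are
covers. Covers are closed under composition, under products, and under any
pullbacks which exist.

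\begin{lem}\label{covers}
The following hold:
\begin{enumerate}[\rm(i)]
\item a cover is epic, and reindexing along it reflects the order;
\item every arrow is a quotient followed by a $Q$-monic arrow;
\item if $fp=mg$ with $p$ a cover and $m$ $Q$-monic, then $f$ factors through
$m$;
\item a cover is a quotient of its kernel.
\end{enumerate}
\end{lem}

\begin{proof}
Given a cover $p\colon Y\to X$, choose a quotient $q\colon B\to X$ with $B$ in
$\ct B$, and write $q=ps$. Then (i) holds for $p$ because it holds for $q$. In
the situation of (iii), $\ker(gs)=\ker(mgs)=\ker(fq)\ge\ker q$. So $gs=hq$ for
some $h$, and $mh=f$ because $q$ is epic.

For (ii), write $f=me$ with $e$ a quotient of $\ker f$. Then
$(e\times e)^*\ker m=\ker f=(e\times e)^*\delta$. Since $e\times e$ is a cover,
$\ker m=\delta$. If $f$ is itself a cover, (iii) shows that the identity
factors through the mono $m$. So $m$ is invertible, which gives (iv).
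\end{proof}

\begin{dfnt}
A predicate is \dfn{equational} if its reindexing along every point is an
equation. We write $Q^=$ for the subdoctrine of equational predicates.
\end{dfnt}

On an object of $\ct B$ the equational predicates are just the equations. Every
$Q$-equivalence relation is an equation, being the kernel of its quotient. If
$p$ is a cover and $p^*\alpha$ is equational, then so is $\alpha$. Hence $Q^=$
is an e.d.\ with quotients, and it has the same quotients as $Q$.

We shall consider three conditions.
\begin{enumerate}[(A)]
\item The restriction of $Q^=$ to $\ct B$ has full weak comprehending arrows in
$\ct B$.
\item For every $B$ in $\ct B$ there are $W$ in $\ct B$, a relation
${\ni}\in Q^=(W\times B)$ and a $Q$-equivalence relation $\approx$ on $W$ such
that, for all $A$ in $\ct B$, the function
\[\ct B(A,W)\longrightarrow Q^=(A\times B),\qquad
r\longmapsto(r\times\id)^*{\ni}\]
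is onto, and identifies $r$ and $r'$ exactly when
$\top\vdash r(a)\approx r'(a)$.
\item $\ct B$ has weak pullbacks and $\Psi_{\ct B}$ is Heyting.
\end{enumerate}

\begin{lem}\label{condA}
If $\ct C$ is LCC, then {\rm(A)} holds. If {\rm(A)} holds, then
\begin{enumerate}[\rm(i)]
\item every predicate of $Q^=$ has a full comprehending arrow;
\item $\ct C$ is regular, and its regular epis are the covers;
\item $\ct B$ has weak finite limits, and $\Psi_{\ct B}$ is isomorphic to the
restriction of $\Sub_{\ct C}$ to $\ct B$;
\item $\ct C$ is a Heyting category if and only if {\rm(C)} holds.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\ct C$ is LCC. Given an equation on an object of $\ct B$, cover its
equaliser by an object of $\ct B$. This gives a weak comprehending arrow, which
is full by Theorem~\ref{rigid}. From now on assume (A).

(i) Let $\alpha\in Q^=(X)$. Choose a cover $q\colon B\to X$ with $B$ in
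$\ct B$, and a full weak comprehending arrow $c$ of $q^*\alpha$. Write $qc=me$
with $e$ a quotient and $m$ $Q$-monic. Then $m^*\alpha=\top$ by
Lemma~\ref{covers}(i). Suppose $f\colon Z\to X$ has $f^*\alpha=\top$, and let
$p$ be a cover of $Z$ by an object of $\ct B$. Then $fp=qx$ for some $x$, and
$x$ factors through $c$. So $fp$ factors through $m$, and so does $f$ by
Lemma~\ref{covers}(iii). Finally, if $\beta\in Q^=(X)$ and $m^*\beta=\top$,
then $c^*q^*\beta=\top$. So $q^*\alpha\le q^*\beta$, and $\alpha\le\beta$.

(ii) A comprehending arrow of an equation is an equaliser, so $\ct C$ has
finite limits. The kernel pair of $f$ comprehends $\ker f$. By fullness, an
arrow $g$ coequalises it if and only if $\ker f\le\ker g$. So covers are
regular epis by Lemma~\ref{covers}(iv), and the converse follows from
Lemma~\ref{covers}(ii). Covers are stable under pullback, so $\ct C$ is
regular.

(iii) Weak limits in $\ct B$ are obtained by covering limits in $\ct C$. By
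projectivity, a point $x$ factors through a point $y$ if and only if the image
of $x$ is contained in that of $y$. Every subobject is the image of a point,
and images are stable under pullback.

(iv) One direction follows from (iii). The other is a descent argument, known
for exact completions from \cite{CR,E-full}. Assume (C), and let
$q\colon B\to Y$ be a cover with $B$ in $\ct B$. Since $\exists_qq^*=\id$ and
$\exists_q$ preserves joins, $\exists_q(\bigvee_iq^*U_i)$ is a join of any
finite family of subobjects $U_i$ of $Y$. Given $f\colon X\to Y$, cover
$B\times_YX$ by an object $B'$ of $\ct B$, with components $f'\colon B'\to B$
and $p\colon B'\to X$. Then $p$ is a cover and $f^*\exists_q=\exists_pf'^*$.
For a subobject $V$ of $X$ put $T=\forall_{f'}p^*V$. If $f^*U\le V$, then
$f'^*q^*U\le p^*V$, so $q^*U\le T$ and $U\le\exists_qT$. Also
$f^*\exists_qT=\exists_pf'^*T\le V$. Hence $\exists_qT$ is $\forall_fV$.
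\end{proof}

\begin{thm}\label{cover}
Let $Q$ be an e.d.\ with quotients on $\ct C$, and let $\ct B$ be any
projective cover of $Q$. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\ct C$ is a quasitopos.
\item Conditions {\rm(A)}, {\rm(B)} and {\rm(C)} hold.
\end{enumerate}
In that case comprehension is an isomorphism from $Q^=$ to the doctrine of
strong subobjects of $\ct C$.
\end{thm}

\begin{proof}
\entail{i}{ii} Lemma~\ref{condA} gives (A) and (C). By Theorem~\ref{rigid},
the equations on an object $X$ correspond naturally to the arrows
$X\to\Omega$. We claim that every $\alpha\in Q^=(X)$ is an equation. Take a
cover $q\colon B\to X$ with $B$ in $\ct B$, and let $\chi\colon B\to\Omega$
classify the equation $q^*\alpha$. By uniqueness of classifying arrows, $\chi$
coequalises the kernel pair of $q$, so $\chi=\chi'q$. The equation classified
by $\chi'$ agrees with $\alpha$ after reindexing along $q$, so it is $\alpha$.

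Thus $Q^=$ is the doctrine of strong subobjects, which proves the final
statement. For (B), take a cover $w\colon W\to\Omega^B$ with $W$ in $\ct B$,
its kernel as $\approx$, and the membership relation reindexed along
$w\times\id$.

\entail{ii}{i} By Lemma~\ref{condA}, $\ct C$ is a Heyting category. We show
that each functor $Q^=(-\times X)$ is representable, much as in
\cite[Theorem~7.5]{MPR}. By Lemma~\ref{condA}(i), an entailment holds in $Q^=$
as soon as every point which makes the antecedent true makes the consequent
true.

First let $B$ be in $\ct B$, and let $w\colon W\to\pow B$ be a quotient of the
relation $\approx$ in (B). Testing on points, (B) shows that $\ni$ is a descent
datum for the kernel of the cover $w\times\id$. So it descends to
$\pow B\times B$, and determines a natural function
\[\ct C(Z,\pow B)\longrightarrow Q^=(Z\times B).\]
This is bijective for $Z$ in $\ct B$, by (B) and projectivity. For arbitrary
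$Z$, take a cover $q\colon A\to Z$ with $A$ in $\ct B$. Injectivity follows
because $q$ is epic. Given $\phi\in Q^=(Z\times B)$, let $r\colon A\to\pow B$
correspond to $(q\times\id)^*\phi$. By injectivity, $r$ coequalises the kernel
pair of $q$, so $r=r'q$. Then $r'$ corresponds to $\phi$, as $q\times\id$ is a
cover.

For arbitrary $X$, take a cover $q\colon B\to X$ with $B$ in $\ct B$, and let
$k_1,k_2\colon R\to B$ be obtained by covering its kernel pair with $R$ in
$\ct B$. Testing on points again, $\phi\in Q^=(Z\times B)$ is a descent datum
for the kernel of the cover $\id\times q$ if and only if
$(\id\times k_1)^*\phi=(\id\times k_2)^*\phi$. So $Q^=(-\times X)$ is
represented by the equaliser of the two arrows $\pow B\to\pow R$ induced by
$k_1$ and $k_2$.

Comprehension embeds $Q^=$ in $\Sub_{\ct C}$, and the image contains all
equalisers. Conversely, the comprehending arrow of $\alpha\in Q^=(X)$ is the
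equaliser of the arrows $X\to\pow1$ corresponding to $\alpha$ and $\top$. So
$Q^=$ is the doctrine of regular subobjects, and $\ct C$ has regular
powerobjects. Proposition~\ref{heyt} concludes the proof.
\end{proof}

\section{When an e.q.c.\ is a quasitopos}

Let $P$ be an e.d.\ on $\ct B$. The equations of $\widehat P$ on $(B,\delta_B)$
are the predicates
\[x\colon B\mid\rho(f(x),g(x)),\]
where $f,g\colon B\to C$ are arrows of $\ct B$ and $\rho$ is a $P$-equivalence
relation on $C$. They form a subdoctrine $P^=$ of $P\x$, which we call the
\dfn{equational part} of $P$. It is an e.d.\ on $\ct B\x$ with comprehensive
diagonals, and it contains all $P$-equivalence relations. So $\qb{P^=}=\qb P$,
and the e.q.c.\ of $P^=$ is $(\widehat P)^=$.

\begin{thm}\label{main}
Let $P\colon\ct B\op\to\Pos$ be any e.d. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\qb P$ is a quasitopos.
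\item $P^=$ is a variational tripos, and $\Psi_{\ct B\x}$ is f.o.
\item $P^=$ is variational, implicational and universal, with weak
powerobjects, and $\Psi_{\ct B\x}$ is f.o.
\end{enumerate}
In that case the e.q.c.\ of $P^=$ is the doctrine of strong subobjects of
$\qb P$.
\end{thm}

\begin{proof}
We apply Theorem~\ref{cover} to $\widehat P$ and the cover $\ct B\x$. Condition
(A) says that $P^=$ is variational, and (C) says that $\Psi_{\ct B\x}$ is f.o.

\entail{i}{ii} The doctrine $P^=$ is the restriction of the strong subobjects
to a full subcategory closed under finite products, so it is f.o. It has weak
powerobjects by (B).

\entail{ii}{iii} is clear.

\entail{iii}{i} Given a weak powerobject $(W,\ni)$ of $B$ in $P^=$, define
$w\approx w'$ by the formula $\forall b\,(w\ni b\Leftrightarrow w'\ni b)$ of
$P^=$. Then (B) holds.
\end{proof}

Passing to the equational part cannot be avoided. For an inf-semilattice $L$,
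let $P(X)=\mathcal P(X)\times L$ on $\Set$, with reindexing acting on the first
factor only. Reflexive relations have second component $\top$, so
$\qb P\simeq\Set$. Yet $P$ is not variational unless $L$ is trivial. On the
other hand, many doctrines coincide with their equational part.

\begin{prp}\label{alleq}
Let $P$ be an e.d. Then $P^=\,{=}\,P\x$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $P$ is implicational and has a generic predicate;
\item $P$ is disjunctive, and there are $d_0,d_1\colon1\to D$ with
$d_0=d_1\vdash\bot$.
\end{enumerate}
In either case, if $\qb P$ is a quasitopos, then $\widehat P$ is its doctrine
of strong subobjects.
\end{prp}

\begin{proof}
Let $\alpha\in P(B)$. In case (i), let $\gamma$ be generic, with
$\alpha=\chi^*\gamma$ and $\top_1=t^*\gamma$. Then $\alpha(x)$ is
$\rho(\chi(x),t)$ for the equivalence relation
$\gamma(p)\Leftrightarrow\gamma(p')$. In case (ii), the formula
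$x=x'\wedge(d=d'\vee\alpha(x))$ defines an equivalence relation $\rho$ on
$B\times D$, and $\alpha(x)$ is $\rho((x,d_0),(x,d_1))$. The last statement
follows from Theorem~\ref{main}.
\end{proof}

In the setting of \cite[Theorem~8.1]{MPR} the result takes the following form.

\begin{cor}\label{strong}
Let $P$ be an e.d.\ on $\ct B$ with comprehensive diagonals. Then the following
are equivalent:
\begin{enumerate}[\rm(i)]
\item $\qb P$ is a quasitopos and $\widehat P$ is its doctrine of strong
subobjects.
\item $P$ is a variational tripos and $\Psi_{\ct B}$ is f.o.
\end{enumerate}
\end{cor}

\begin{proof}
Both conditions imply that $P$ coincides with $P^=$: the first because strong
subobjects are equalisers, the second by Proposition~\ref{alleq}(i). Apply
Theorem~\ref{main}.
\end{proof}

Lemma~\ref{condA} also shows that nothing is lost by restricting to variational
doctrines when one studies local cartesian closure of $\qb P$, as is done in
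\cite[\S6]{MPR}.

\begin{cor}\label{lcc}
Let $P$ be any e.d.\ on $\ct B$. If $\qb P$ is LCC, then $P^=$ is variational
and every reindexing map of $\Psi_{\ct B\x}$ has a right adjoint.
\end{cor}

\begin{proof}
Condition (A) holds by Lemma~\ref{condA}. Inverse images in an LCC category
have right adjoints, so the rest follows from Lemma~\ref{condA}(iii).
\end{proof}

\begin{exms}
None of the conditions in Theorem~\ref{main} can be omitted. In each of the
following cases $P$ coincides with $P^=$, by Proposition~\ref{alleq}(i).
\begin{enumerate}[(a)]
\item For the three-element chain $H$, the doctrine $H^{(-)}$ on $\Set$ is a
tripos with comprehension, and $\Psi_{\Set}$ is f.o. But comprehension is not
full.
\item The doctrine of subsets on the category of at most countable sets is
variational and f.o., has a generic predicate, and is isomorphic to the
doctrine of variations. But $\mathbb N$ has no weak powerobject.
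\item The doctrine with singleton fibres on the chain of negative integers is a
variational tripos, and reindexing of variations has right adjoints. But there
are no least variations.
\item In Theorem~\ref{counter} below, $P$ is a variational tripos and
variations have finite joins, given by coproducts. But reindexing of variations
lacks right adjoints.
\end{enumerate}
\end{exms}

\subsection{Partial equivalence relations}

Let $P$ be a tripos on $\ct B$. The category $\ct B\cx$ has as objects the
pairs $(B,\beta)$ with $\beta\in P(B)$. An arrow $(B,\beta)\to(C,\gamma)$ is
represented by $f\colon B\to C$ with $\beta\le f^*\gamma$, and $f,g$ are
identified when $\beta(x)\vdash f(x)=g(x)$. The predicates below $\beta$ form
the fibre over $(B,\beta)$ of a variational f.o.\ doctrine $P\cx$, see
\cite{MR-eqc} and \cite[\S8]{MPR}. It is a tripos: if $(W,\ni)$ is a weak
powerobject of $B$, then $(W,\top)$ with the relation $w\ni x\wedge\beta(x)$ is
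one of $(B,\beta)$. The category $\PER_P=\qb{P\cx}$ consists of the partial
equivalence relations of $P$, with arrows represented by arrows of $\ct B$.

\begin{thm}\label{per}
Let $P$ be a tripos on $\ct B$. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\PER_P$ is a quasitopos.
\item $\ct B\x$ has weak exponentials and weak finite coproducts.
\end{enumerate}
\end{thm}

\begin{proof}
\entail{i}{ii} The assignment $B\mapsto(B,\delta_B)$ is a full embedding of
$\ct B\x$ in $\PER_P$ which preserves finite products. Let $(W,\rho)$ be an
exponential, or a finite coproduct, of objects in its image. The structure
arrows, and all arrows induced by the universal property, have representatives
in $\ct B$. These exhibit $W$ as a weak exponential, or a weak coproduct, in
$\ct B\x$.

\entail{ii}{i} By Corollary~\ref{strong} it suffices to show that
$\Psi_{\ct B\cx}$ is Heyting. If $O$ is weakly initial, then $(O,\bot)$ is
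initial. If $i\colon A\to S$ and $j\colon B\to S$ form a weak coproduct, then
$(S,\exists_i\alpha\vee\exists_j\beta)$ is a weak coproduct of $(A,\alpha)$ and
$(B,\beta)$. Its injections are jointly epic, so it is a coproduct. Hence
variations have finite joins.

Let $f\colon(X,\xi)\to(I,\iota)$ and $g\colon(Y,\eta)\to(X,\xi)$, and let
$\ev\colon W\times X\to Y$ be a weak exponential. Define $\omega(i,w)$ by
\[\iota(i)\wedge\forall x\,\bigl(\xi(x)\wedge f(x)=i\Rightarrow
\eta(\ev(w,x))\wedge g(\ev(w,x))=x\bigr),\]
and let $\pi\colon(I\times W,\omega)\to(I,\iota)$ be the projection. The
pullback of $h\colon(Z,\zeta)\to(I,\iota)$ along $f$ is $Z\times X$ with the
predicate $\zeta(z)\wedge\xi(x)\wedge f(x)=h(z)$. So $\ev$ witnesses
$f^*\pi\le g$. If $k\colon Z\times X\to Y$ witnesses $f^*h\le g$, and
$k'\colon Z\to W$ is a transpose of $k$, then $\ple{h,k'}$ witnesses $h\le\pi$.
Thus $\pi$ is $\forall_fg$.
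\end{proof}

\begin{rem}
In \cite[Theorem~8.13]{MPR} the corresponding condition asks for finite
coproducts in the base. These are not necessary. For the tripos of subsets on
the category of non-empty sets, $\PER_P$ is equivalent to $\Set$, although the
base has no initial object.
\end{rem}

\section{Weak dependent products}

Let $\ct B$ have weak finite limits, and let $y\colon Y\to X$ and
$f\colon X\to I$ be arrows. Consider the data of an arrow $w\colon W\to I$, a
weak pullback $W\leftarrow V\to X$ of $w$ and $f$, and an arrow $e\colon V\to Y$
over $X$ which is \dfn{determined by projections}, that is, which coequalises
every pair coequalised by both projections. Such data are a \dfn{weak dependent
product} \cite{CR,E-full} if, for all other such data $(w',V',e')$, there are
arrows $W'\to W$ over $I$ and $V'\to V$ which commute with the projections and
with $e',e$. A \dfn{generic proof} \cite{Menni} is a generic predicate for
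$\Psi_{\ct B}$.

Given a full subcategory $\ct B$ of a category $\ct E$, an \dfn{approximation}
of an object $E$ is a regular epi $B\to E$, with $B$ in $\ct B$, through which
every arrow from an object of $\ct B$ to $E$ factors. We do not require the
objects of $\ct B$ to be projective.

\begin{lem}\label{approx}
Let $\ct E$ be regular and LCC. If every object of $\ct E$ has an approximation
in $\ct B$, then $\ct B$ has weak finite limits, given by approximations of
limits, and weak dependent products.
\end{lem}

\begin{proof}
The first claim is clear. For the second, take approximations $W\to\Pi_fY$ and
$V\to W\times_IX$, and let $e$ be induced by evaluation. It is determined by
projections, because it factors through $W\times_IX$.

Let $(w',V',e')$ be other data. An approximation of $W'\times_IX$ factors
through the comparison $p\colon V'\to W'\times_IX$, so $p$ is a regular epi.
The arrow $e'$ coequalises an approximation of the kernel pair of $p$, hence
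the kernel pair itself. So $e'=e''p$ for some $e''\colon W'\times_IX\to Y$ over
$X$. Lift the transpose $W'\to\Pi_fY$ of $e''$ to $h\colon W'\to W$, and lift
$(h\times_I\id)p$ to $k\colon V'\to V$. Then $ek=e'$, as required.
\end{proof}

When the base has finite limits, Theorem~\ref{main} can be put in the form of
Menni's theorem.

\begin{cor}\label{lex}
Let $P$ be an e.d.\ with comprehensive diagonals on a category $\ct B$ with
finite limits. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\qb P$ is a quasitopos.
\item $P^=$ is variational, implicational and universal, with a generic
predicate, and $\ct B$ has finite coproducts and weak dependent products.
\end{enumerate}
\end{cor}

\begin{proof}
\entail{i}{ii} Use Theorem~\ref{main}, and Lemma~\ref{approx} with
$\ct E=\qb P$. A finite coproduct of objects of $\ct B$ is projective, so it is
a retract of an object of $\ct B$, and idempotents split in $\ct B$.

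\entail{ii}{i} Coproducts give joins of variations. An arrow out of a genuine
pullback is always determined by projections, so weak dependent products give
right adjoints to reindexing of variations. They also give weak exponentials,
which with the generic predicate yield weak powerobjects. Apply
Theorem~\ref{main}.
\end{proof}

With weak equalisers in place of equalisers this fails, even if there is a
generic proof.

\begin{thm}\label{counter}
There is a distributive category $\ct B$ in which idempotents split, such that
\begin{enumerate}[\rm(a)]
\item $\ct B$ has weak finite limits and weak dependent products;
\item $\ct B$ has a generic proof;
\item $\ct B$ carries a variational Boolean tripos $P$ which sends finite
coproducts to products;
\item some reindexing map of $\Psi_{\ct B}$ has no right adjoint.
\end{enumerate}
Consequently no e.d.\ on $\ct B$ with comprehensive diagonals has an LCC
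elementary quotient completion. In particular, neither $\qb P$ nor the exact
completion $\ct B\ex$ is LCC.
\end{thm}

\begin{proof}
\emph{The ambient category.} Let $\ct G$ be the category of \dfn{graphs}, that
is, sets with a reflexive symmetric relation $\sim$, and relation-preserving
functions. It has finite limits and colimits. Its regular epis are the maps
which are onto on vertices and on related pairs. It is LCC: a vertex of
$\Pi_fY$ over $i$ is a graph map $s$ which is a section of $Y\to X$ over
$f^{-1}(i)$, and $(i,s)\sim(i',s')$ when $i\sim i'$ and $s(x)\sim s'(x')$ for
all $x\sim x'$ over $i,i'$. A \dfn{clique} is a finite non-empty complete
graph.

Let $K$ be the clique on $\{0,1,2,3\}$. An object of $\ct G/K$ is a graph whose
vertices are coloured arbitrarily with four colours. The functor
$F=K\times-\colon\ct G\to\ct G/K$ is right adjoint to forgetting colours, and
it preserves finite limits, finite colimits and dependent products.

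Let $\ct E$ be the category whose objects are the sequences
\[X=(X_\infty;X_0,X_1,\dots),\qquad X_\infty\in\ct G,\quad X_n\in\ct G/K,\]
with $X_n=FX_\infty$ for all large $n$. Its arrows are the sequences of arrows
with $f_n=Ff_\infty$ for all large $n$. Finite limits, finite colimits and
dependent products are computed componentwise, using for large $n$ the image
under $F$ of the construction at $\infty$. So $\ct E$ is LCC and finitely
cocomplete, hence regular and distributive. For a graph $G$ write
$\ul G=(G;FG,FG,\dots)$, and similarly for maps.

\emph{The category $\ct B$.} Call a coloured clique \dfn{admissible} if the
number of colours occurring in it is not $3$. Let $\ct B$ be the full
subcategory of $\ct E$ on those $X$ for which $X_\infty$ is a disjoint union of
cliques and each $X_n$ is a disjoint union of admissible cliques. If $G$ is a
disjoint union of cliques, then $\ul G$ is in $\ct B$, because each component
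of $FG$ has all four colours.

The product over $K$ of two coloured cliques is empty or a clique, and its
colours are those common to both. So a non-empty product of admissible cliques
is admissible. A retract of a coloured clique is a clique with the same
colours. Hence $\ct B$ is closed in $\ct E$ under finite products, finite
coproducts and retracts. So it is distributive, and its idempotents split.

(a) For a graph $G$, let $c\colon CG\to G$ be the map from the disjoint union
of all the cliques contained in $G$. It is a regular epi, and every map from a
disjoint union of cliques factors through it. By adjunction, every map from a
disjoint union of coloured cliques to $FG$ factors through the regular epi
$Fc$. For an arbitrary coloured graph, use instead the disjoint union of the
admissible cliques it contains. Every map from an admissible clique factors
through it, since the image has the same colours. It gives a regular epi,
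since cliques with at most two vertices are admissible.

To approximate $X$ in $\ct E$, take $c\colon CX_\infty\to X_\infty$ at
$\infty$, take $Fc$ for large $n$, and take the admissible cliques at the
remaining places. An arrow from an object of $\ct B$ is lifted by choosing a
lifting $l$ at $\infty$, using $Fl$ for large $n$, and choosing liftings at the
finitely many other places. So Lemma~\ref{approx} applies. From now on we
compute weak pullbacks with these approximations.

(b) Consider the pairs $(k,S)$, where $k\ge1$ and $S$ is a set of non-empty
subsets of $\{1,\dots,k\}$. Let $\Lambda$ be the disjoint union, over all such
pairs, of the cliques on $\{1,\dots,k\}$. Let $\Theta$ be the disjoint union,
over all $(k,S)$ and all $s\in S$, of the cliques on $s$. The inclusions give
a map $\theta\colon\Theta\to\Lambda$.

Let $y\colon Y\to X$ be a map between disjoint unions of cliques. Identify each
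component of $X$ with some $\{1,\dots,k\}$, and send it identically to the
summand $(k,S)$, where $S$ consists of the images of the components of $Y$
which lie over it. This defines $\chi\colon X\to\Lambda$. Every surjection of
cliques has a section, so $y$ and the pullback $\chi^*\theta$ factor through
each other. If $y$ is a map of coloured graphs, the same holds for $y$ and the
pullback of $F\theta$ along the transpose $X\to F\Lambda$ of $\chi$, because
graph maps over $X$ automatically preserve colours.

Given an arrow $y\colon Y\to X$ of $\ct B$, make these choices at $\infty$,
apply $F$ to them for large $n$, and make them afresh at the remaining places.
We obtain an arrow $X\to\ul\Lambda$ such that $y$ and the pullback of
$\ul\theta$ in $\ct E$ factor through each other. The same is then true of an
approximation of that pullback. So $\ul\theta$ is a generic proof.

(c) Let $P(X)$ consist of the sequences of sets of vertices
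$S_\infty\subseteq X_\infty$ and $S_n\subseteq X_n$ with $S_n=K\times S_\infty$
for large $n$. Boolean operations, equality and quantifiers are computed
componentwise as in sets, and they commute with $K\times-$. So $P$ is a Boolean
f.o.\ doctrine with comprehensive diagonals, and it sends finite coproducts to
products. An approximation of the sequence of subgraphs induced on $S$ is a
weak comprehending arrow of $S$. It is full, because approximations are onto on
vertices. If $D$ is the clique on two vertices, then $P(X)\cong\ct E(X,\ul D)$
naturally in $X$. So an approximation of $\ul D^X$ is a weak powerobject of
$X$.

(d) Let $u\colon T\to K$ be the inclusion of the clique on $\{1,2,3\}$. Let
$v\colon E\to T$ be the map from the disjoint union of the three two-vertex
cliques in $T$. Note that $v$ has no section. Suppose that there is a largest
variation $w\colon W\to\ul K$ with $\ul u^*w\le\ul v$.

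Then $w_\infty$ has no section. Indeed, a section would give a map
$T\to W_\infty\times_KT$ over $T$. Since $T$ is a clique, this would lift to
the component at $\infty$ of the weak pullback, and $\ul u^*w\le\ul v$ would
provide a section of $v$.

Choose $n$ with $w_n=Fw_\infty$. Let $Z$ be the object of $\ct B$ such that
$Z_n$ is $K$, coloured by the identity, and all other components are empty.
Let $z\colon Z\to\ul K$ be given by the diagonal $z_n\colon K\to K\times K$.
The pullback of $z$ along $\ul u$ in $\ct E$ is empty except at $n$, where it
is $T$ coloured by $u$. An admissible clique mapping to it has at most two
colours, so its image has at most two vertices. Hence $v$, with $E$ coloured by
$uv$, gives a weak pullback in $\ct B$. Its projection to $FT$ is
\[\ple{uv,v}=Fv\circ\ple{uv,\id_E}.\]
So $\ul u^*z\le\ul v$, and therefore $z\le w$. At the place $n$, this says that
the diagonal of $K$ factors through
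$K\times w_\infty\colon K\times W_\infty\to K\times K$. The second component of
the factorisation is a section of $w_\infty$, a contradiction. So $\ul u^*$ has
no right adjoint.

The final statements follow from Corollary~\ref{lcc}, since
$\ct B\ex\simeq\qb{\Psi_{\ct B}}$, see \cite{MR-found}.
\end{proof}

As idempotents split in $\ct B$, it is equivalent to the category of all
$\widehat P$-projectives. So $P$ satisfies conditions (i)--(iii) of
\cite[Theorem~8.1]{MPR}, listed in the introduction, and condition (iv) there
cannot be replaced by weak dependent products.

\section{Conclusions}

Theorem~\ref{main} separates two roles in the construction of a quasitopos as
an elementary quotient completion. The higher-order structure comes from the
equational part of the doctrine, which is necessarily the restriction of the
strong subobjects. Once that is in place, local cartesian closure and finite
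coproducts amount to first-order structure on the variations of the base, a
condition in which the predicates of the doctrine play no further part.

By Theorem~\ref{counter}, that first-order structure does not follow from weak
dependent products, even with finite products and a generic proof. So the
restriction to finite limits in \cite{Menni}, and the amendment of \cite{CR} in
\cite{E-lcc}, are required by the statements and not only by their proofs.

\begin{thebibliography}{99}

\bibitem{CR}
A.~Carboni and G.~Rosolini.
\newblock Locally cartesian closed exact completions.
\newblock {\em J. Pure Appl. Algebra}, 154:103--116, 2000.

\bibitem{CV}
A.~Carboni and E.M. Vitale.
\newblock Regular and exact completions.
\newblock {\em J. Pure Appl. Algebra}, 125:79--117, 1998.

\bibitem{Cioffo}
C.J. Cioffo.
\newblock Biased elementary doctrines and quotient completions.
\newblock {\em J. Pure Appl. Algebra}, 229(6), 2025.

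\bibitem{DP}
F.~Dagnino and F.~Pasquali.
\newblock Projective covers, doctrines of algebras and the relational quotient
completion.
\newblock Available as \texttt{arXiv:2608.01915}, 2026.

\bibitem{E-full}
J.~Emmenegger.
\newblock The {F}ullness {A}xiom and exact completion of homotopy categories.
\newblock Available as \texttt{arXiv:1808.09905}, 2018.

\bibitem{E-lcc}
J.~Emmenegger.
\newblock On the local cartesian closure of exact completions.
\newblock {\em J. Pure Appl. Algebra}, 224(11):106414, 2020.

\bibitem{Frey}
J.~Frey.
\newblock Triposes, q-toposes and toposes.
\newblock {\em Ann. Pure Appl. Logic}, 166(2):232--259, 2015.

\bibitem{Elephant}
P.T. Johnstone.
\newblock {\em Sketches of an Elephant: a Topos Theory Compendium}, volume~1.
\newblock Oxford University Press, 2002.

\bibitem{LS}
J.~Lambek and P.J. Scott.
\newblock {\em Introduction to Higher Order Categorical Logic}.
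\newblock Cambridge University Press, 1986.

\bibitem{Lawvere}
F.W. Lawvere.
\newblock Equality in hyperdoctrines and comprehension schema as an adjoint
functor.
\newblock In {\em Applications of Categorical Algebra}, pages 1--14. Amer.
Math. Soc., 1970.

\bibitem{MPR}
M.E. Maietti, F.~Pasquali, and G.~Rosolini.
\newblock Quasitoposes as elementary quotient completions.
\newblock Available as \texttt{arXiv:2111.15299}, 2021. Numbering follows the
revised version.

\bibitem{MPR-lcc}
M.E. Maietti, F.~Pasquali, and G.~Rosolini.
\newblock Local cartesian closure of elementary quotient completions.
\newblock {\em Theory Appl. Categ.}, 43(15):520--554, 2025.

\bibitem{MR-eqc}
M.E. Maietti and G.~Rosolini.
\newblock Elementary quotient completion.
\newblock {\em Theory Appl. Categ.}, 27(17):445--463, 2013.

\bibitem{MR-found}
M.E. Maietti and G.~Rosolini.
\newblock Quotient completion for the foundation of constructive mathematics.
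\newblock {\em Log. Univers.}, 7(3):371--402, 2013.

\bibitem{Menni}
M.~Menni.
\newblock A characterization of the left exact categories whose exact
completions are toposes.
\newblock {\em J. Pure Appl. Algebra}, 177(3):287--301, 2003.

\bibitem{Pitts}
A.M. Pitts.
\newblock Tripos theory in retrospect.
\newblock {\em Math. Structures Comput. Sci.}, 12(3):265--279, 2002.

\bibitem{Wyler}
O.~Wyler.
\newblock {\em Lecture Notes on Topoi and Quasitopoi}.
\newblock World Scientific, 1991.

\end{thebibliography}
\end{document}
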